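\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\g}{\mathfrak}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\hf}{\frac12}
\newcommand{\mc}[3]{t^{#1}_{#2\,\underline{#3}}}
\newcommand{\mi}[3]{\tilde t^{\,#1}_{#2\,\underline{#3}}}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{\bf Quasi Regular Functions via a Character Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
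Frenkel and Libine expanded the reproducing kernel of the quasi regular
functions in $K$-type bases and showed that these functions form irreducible
representations of the conformal algebra that are pseudounitary but not
unitary. We give a short proof of these results. The kernel expansion is
obtained by differentiating a two-term identity between characters of
$GL(2,\BB C)$. Conformal invariance, the pseudounitary structure and
irreducibility then follow from the expansion, with no need to compute the
action of the Lie algebra on a basis. We also identify the three components
of the restriction to the Poincar\'e group and specify the sense in which
they are irreducible.
\end{abstract}

\section{Introduction}

Much of complex analysis rests on the geometric series for $(z-w)^{-1}$.
The quaternionic function $(Z-W)^{-1}$ has the same series. It is not regular
in the sense of Fueter, but its conjugate
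$$
\frac{Z-W}{N(Z-W)}, \qquad N(Z)=\det Z,
$$
satisfies the third order equation $\nabla\square f=0$. Frenkel and Libine
\cite{FL} call the solutions of this equation quasi anti regular.
The Laurent polynomial solutions of non-negative and of negative degrees form
two spaces $\cU^+$ and $\cU^-$, which have right-handed counterparts $\cU'^+$
and $\cU'^-$. The main result of \cite{FL} is a description of these four
spaces, and it has three parts.
\begin{enumerate}
\item[(i)] The kernel has two explicit expansions in terms of their $K$-type
bases.
\item[(ii)] They are irreducible representations of the conformal algebra,
with explicit $\g u(2,2)$-invariant pseudounitary structures and no unitary
ones.
\item[(iii)] The restriction to the Poincar\'e group has three components,
isomorphic to spaces of regular and anti regular functions.
\end{enumerate}

The proof of (ii) in \cite{FL} starts by commuting $\nabla\square$ with the
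generators of the conformal algebra. It then uses a table of twenty-four
formulas for the action of these generators on the basis functions, from
which irreducibility is read off and the invariance of the form is checked
case by case. Part (i) is proved separately: three series are stripped of
their coefficients, summed, and then integrated with respect to a parameter.

We reverse the order and prove (i) first. Let $\chi_l$ be the character of the
$2l$-th symmetric power of $\BB C^2$. Then
\begin{equation}  \label{char}
\tr X^{2l+1} = \chi_{l+\hf}(X) - N(X)\,\chi_{l-\hf}(X).
\end{equation}
The gradient of the left hand side is $(2l+1)X^{2l}$, a multiple of a term of
the geometric series. The gradient of the right hand side is its
decomposition into three $K$-types. This gives (i). Since $Z \mapsto Z/N(Z)$
is multiplicative, the effect of a conformal transformation on the kernel takes
one line to compute, and (ii) follows from that line. The only outside facts
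needed for (i) and (ii) are the elementary theory of $SU(2)$ and of harmonic
polynomials.

Several of the ingredients have appeared before. Laville and Ramadanoff
\cite{LR} used the geometric series, together with a Cauchy formula, to span
the polynomial solutions. Kernels of spherical monogenics are obtained by
differentiating zonal harmonics in \cite{DSW}. Derivatives of characters occur
in the proof of (i) in \cite{FL}. That paper also contains a summed form of
\eqref{char}, in the expansion of $\log N(1-ZW^{-1})$, and a remark that the
kernel is a gradient of this logarithm; we use this relation, one degree at a
time, as the proof. Reading an invariant form off the expansion of a covariant
kernel is a standard method for highest weight modules, see Faraut and
Kor\'anyi \cite{FK}. In the vector valued case the coefficients were found by
\O rsted and Zhang \cite{OZ} and by Nakahama \cite{N}, who treats much more
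general $SU(q,s)$-modules by analytic continuation of weighted Bergman norms.
In our case \eqref{char} replaces that computation. Conformal covariance of
powers of the Dirac operator is also known, see \cite{JV} and, for a proof
based on integral kernels, \cite{CO}. Quasi regular functions have since been
applied to invariant trilinear forms in \cite{FL3}.

For (iii) we keep the intertwining maps of \cite{FL} and replace the density
argument given there by a shift of the origin, which shows that the maps are
onto. One assertion in (iii) requires a correction. The three components are
not irreducible in the topology of uniform convergence on compact sets.
Their irreducibility has to be understood as that of the associated unitary
representations, for which we quote the same theorem of Mack and Todorov as
\cite{FL} does (Remark \ref{irred-rem}). We do not discuss the other topics
of \cite{FL}, such as integral pairings and algebras of quaternionic functions.

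Section \ref{prelim} fixes the notations. In Section \ref{kernel} we prove the
kernel expansions (Theorem \ref{kernel-thm}), and in Section \ref{Ktypes} we
find the $K$-types (Proposition \ref{K-prop}). Section \ref{conformal} contains
the proof of (ii) (Theorems \ref{action-thm} and \ref{main-thm}), and Section
\ref{Poincare} deals with the Poincar\'e group (Theorem \ref{Poincare-thm}).

\section{Preliminaries}  \label{prelim}

\subsection{Definitions and Notations}

We regard the complexified quaternions $\HC$ as $2\times2$ complex matrices
$Z=(z_{ij})$ and write $\BB S$, $\BB S'$ for the spaces of columns and rows.
The quaternionic conjugate is $Z^+=\tr Z-Z$, the Hermitian adjoint is $Z^*$,
and the unit sphere is $S^3=SU(2)$. Put $\BB D^+=\{Z;\: ZZ^*<1\}$ and
$$
\sigma(Z)=\frac{Z}{N(Z)}=(Z^+)^{-1}, \qquad\text{so that}\qquad
\sigma(ZW)=\sigma(Z)\sigma(W), \quad \sigma(Z^*)=\sigma(Z)^*.
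$$
With $\partial_{ij}=\partial/\partial z_{ij}$, let
$$
\partial=\tfrac12\nabla=
\begin{pmatrix}\partial_{11}&\partial_{21}\\
\partial_{12}&\partial_{22}\end{pmatrix}, \quad
\partial^+=\tfrac12\nabla^+=
\begin{pmatrix}\partial_{22}&-\partial_{21}\\
-\partial_{12}&\partial_{11}\end{pmatrix}, \quad
\square=4\partial\partial^+=4\partial^+\partial, \quad
\deg=\sum z_{ij}\partial_{ij}.
$$
A holomorphic $\BB S$-valued function $f$ is {\em quasi left anti regular}
(QLAR) if $\nabla\square f=0$. A holomorphic $\BB S'$-valued function $g$ is
{\em quasi right anti regular} (QRAR) if $(\square g)\overleftarrow\nabla=0$.
Let $\cU(k)$ and $\cU'(k)$ consist of the QLAR and QRAR functions that are
homogeneous of degree $k$ and have entries in $\BB C[z_{ij},N^{-1}]$. Set
$\cU^+=\bigoplus_{k\ge0}\cU(k)$, $\cU^-=\bigoplus_{k<0}\cU(k)$, and define
$\cU'^\pm$ in the same way.

For $h=\sm abcd\in GL(2,\HC)$ with $h^{-1}=\sm{a'}{b'}{c'}{d'}$, the conformal
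actions on functions are
\begin{align*}
(\pi'_l(h)f)(Z)&=\sigma(a-Zc)\cdot f\bigl((a-Zc)^{-1}(Zd-b)\bigr),\\
(\pi'_r(h)g)(Z)&=g\bigl((a'Z+b')(c'Z+d')^{-1}\bigr)\cdot\sigma(c'Z+d').
\end{align*}
The subgroup $U(2,2)$ is defined by $h^{-1}=\sm{a^*}{-c^*}{-b^*}{d^*}$.
The diagonal subgroup $K=SU(2)\times SU(2)$ acts on $\BB S$-valued functions by
$f\mapsto af(a^{-1}Zd)$.

For a scalar function $\phi$ we have $d\phi=\tr(\partial\phi\cdot dZ)$ and
$\partial^+\phi=(\partial\phi)^+$. Hence
\begin{equation}  \label{Euler}
\partial[\phi(aZb)]=b\,(\partial\phi)(aZb)\,a, \qquad
(\partial\phi)Z+Z^+\partial^+\phi=\tr\bigl((\partial\phi)Z\bigr)=\deg\phi .
\end{equation}
Besides $\partial^+$, we use one more operator from scalar functions to matrix
valued ones:
\begin{equation}  \label{L}
L\phi=Z(\partial\phi)Z+Z\phi=Z(\deg+1)\phi-N\,\partial^+\phi .
\end{equation}
By \eqref{Euler}, for invertible $a$ and $b$,
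\begin{equation}  \label{chain}
\partial^+[\phi(aZb)]=a^+(\partial^+\phi)(aZb)\,b^+, \qquad
L[\phi(aZb)]=a^{-1}(L\phi)(aZb)\,b^{-1}.
\end{equation}

\subsection{Matrix Coefficients and Basis Functions}  \label{basis}

For $l=0,\hf,1,\dots$ and $m,n=-l,-l+1,\dots,l$, the matrix coefficients of the
$(2l+1)$-dimensional representation $V_l$ are defined by
\begin{equation}  \label{gen}
v_1^{l-m}v_2^{l+m}=\sum_n u_1^{l-n}u_2^{l+n}\,\mc lnm(Z), \qquad
(v_1,v_2)=(u_1,u_2)Z.
\end{equation}
They are zero for all other values of the indices. Write
$\mi lmn(Z)=\mc lmn(Z^{-1})$. The character $\chi_l=\sum_n\mc lnn$ satisfies
\begin{equation}  \label{addition}
\chi_l(\diag(x,y))=\sum_{j=0}^{2l}x^jy^{2l-j}, \qquad
\chi_l(ZW^{-1})=\sum_{m,n}\mc lnm(Z)\,\mi lmn(W).
\end{equation}
The first formula proves \eqref{char}, with $\chi_{-\hf}=0$.

We use the following classical facts (see \cite{V}). For fixed $l$, the
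$\mc lnm$ form a basis of the space $\cH_l\simeq V_l\boxtimes V_l$ of
homogeneous harmonic polynomials of degree $2l$. The ring
$\BB C[z_{ij},N^{-1}]$ is the direct sum of the spaces $N^j\cH_l$, $j\in\BB Z$.
By Schur orthogonality, the reproducing kernel of $\cH_l$ for the inner product
of $L^2(S^3,dS/2\pi^2)$ is $(2l+1)\chi_l(ZW^*)$.

The next identities are known from \cite{FL1,FL2,FL}; we include their proof.

\begin{lem}  \label{matrix-lem}
We have:
\begin{align*}
\partial^+\mc{l+\hf}nm&=\begin{pmatrix}
(l+m+\hf)\,\mc l{n-\hf}{m-\hf}&-(l-m+\hf)\,\mc l{n-\hf}{m+\hf}\\
-(l+m+\hf)\,\mc l{n+\hf}{m-\hf}&(l-m+\hf)\,\mc l{n+\hf}{m+\hf}\end{pmatrix},\\
L\,\mc{l-\hf}nm&=\begin{pmatrix}
(l-n+\hf)\,\mc l{n-\hf}{m-\hf}&(l-n+\hf)\,\mc l{n-\hf}{m+\hf}\\
(l+n+\hf)\,\mc l{n+\hf}{m-\hf}&(l+n+\hf)\,\mc l{n+\hf}{m+\hf}\end{pmatrix}.
\end{align*}
\end{lem}

\begin{proof}
If $F$ is a monomial in $v=uZ$, the chain rule gives
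$\partial_{ij}F=u_i\,\partial F/\partial v_j$ and then
$(LF)_{ij}=\partial(v_jF)/\partial u_i$. Expand both sides by \eqref{gen} and
compare the coefficients of the monomials in $u$.
\end{proof}

The basis functions of \cite{FL} are
\begin{align*}
f^{(1)}_{l,m,n}&=\begin{pmatrix}\mc l{n-\hf}m\\-\mc l{n+\hf}m\end{pmatrix},&
\tilde g^{(1)}_{l,m,n}&=\Bigl((l+m+1)\mi{l+\hf}{m+\hf}n,\:
-(l-m+1)\mi{l+\hf}{m-\hf}n\Bigr),\\
f^{(2)}_{l,m,n}&=\begin{pmatrix}(l-n+\hf)\mc l{n-\hf}m\\
(l+n+\hf)\mc l{n+\hf}m\end{pmatrix},&
\tilde g^{(2)}_{l,m,n}&=\frac1N\Bigl(\mi{l-\hf}{m+\hf}n,\:
\mi{l-\hf}{m-\hf}n\Bigr),\\
\tilde f^{(1)}_{l,m,n}&=\begin{pmatrix}\mi{l+\hf}m{n+\hf}\\
-\mi{l+\hf}m{n-\hf}\end{pmatrix},&
g^{(1)}_{l,m,n}&=\Bigl((l+m+\tfrac12)\mc ln{m-\hf},\:
-(l-m+\tfrac12)\mc ln{m+\hf}\Bigr),\\
\tilde f^{(2)}_{l,m,n}&=\frac1N\begin{pmatrix}(l-n)\mi{l-\hf}m{n+\hf}\\
(l+n)\mi{l-\hf}m{n-\hf}\end{pmatrix},&
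g^{(2)}_{l,m,n}&=\Bigl(\mc ln{m-\hf},\:\mc ln{m+\hf}\Bigr).
\end{align*}
The indices run in unit steps over $-m_0\le m\le m_0$ and $-n_0\le n\le n_0$,
where $(m_0,n_0)$ equals $(l,l+\hf)$, $(l,l-\hf)$, $(l+\hf,l)$, $(l-\hf,l)$ in
the four lines respectively. The third families are
$$
f^{(3)}_{l,m,n}=Nf^{(1)}_{l-1,m,n},\quad
g^{(3)}_{l,m,n}=Ng^{(1)}_{l-1,m,n},\quad
\tilde f^{(3)}_{l,m,n}=N^{-1}\tilde f^{(1)}_{l-1,m,n},\quad
\tilde g^{(3)}_{l,m,n}=N^{-1}\tilde g^{(1)}_{l-1,m,n}.
$$
Throughout, the label $\alpha$ of a family satisfies
$1\le\alpha\le\min(3,2l+1)$, and
$$
c^{(1)}_l=2l+1,\qquad c^{(2)}_l=-2l(2l+1),\qquad c^{(3)}_l=-2l.
$$

\section{Reproducing Kernel Expansion}  \label{kernel}

In this section we split each term of the geometric series into three pieces
and recognize the pieces as sums of products of basis functions. Define matrix
valued polynomials
$$
P^{(1)}_l=\partial^+\chi_{l+\hf},\qquad P^{(2)}_l=L\chi_{l-\hf},\qquad
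P^{(3)}_l=N\,\partial^+\chi_{l-\hf}.
$$

\begin{lem}  \label{key-lem}
We have $(X^+)^{2l}=\sum_\alpha P^{(\alpha)}_l(X)/c^{(\alpha)}_l$.
Consequently, if $X$ has spectral radius less than $1$, then
\begin{equation}  \label{geometric}
\sigma(1-X)=\sum_{l,\alpha}\frac{P^{(\alpha)}_l(X)}{c^{(\alpha)}_l},
\end{equation}
and the series converges absolutely and uniformly on compact sets of such $X$.
\end{lem}

\begin{proof}
Apply $\partial^+$ to \eqref{char}. Since
$\partial\tr X^{2l+1}=(2l+1)X^{2l}$ and $\partial^+N=X$, we get
$$
(2l+1)(X^+)^{2l}=P^{(1)}_l-X\chi_{l-\hf}-P^{(3)}_l.
$$
For $l=0$ this is the first claim. For $l>0$, substitute
$X\chi_{l-\hf}=\bigl(P^{(2)}_l+P^{(3)}_l\bigr)/2l$, which is \eqref{L}.
Summing over $l$ gives $(1-X^+)^{-1}=\sigma(1-X)$. If $X$ has spectral radius
$r$, then $|\chi_l(X)|\le(2l+1)r^{2l}$, so the convergence follows from
Cauchy's estimates for the derivatives of $\chi_l$.
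\end{proof}

\begin{lem}  \label{sum-lem}
For invertible $W$,
$$
\sum_{m,n}f^{(\alpha)}_{l,m,n}(Z)\cdot\tilde g^{(\alpha)}_{l,m,n}(W)
=P^{(\alpha)}_l(ZW^{-1})\,\sigma(W)
=\sum_{m,n}\tilde f^{(\alpha)}_{l,m,n}(W)\cdot g^{(\alpha)}_{l,m,n}(Z).
$$
\end{lem}

\begin{proof}
By \eqref{chain} and \eqref{addition}, the middle expression for $\alpha=1$ and
$\alpha=2$ is respectively
$$
\sum_{m,n}\bigl(\partial^+\mc{l+\hf}nm\bigr)(Z)\,\mi{l+\hf}mn(W)
\qquad\text{and}\qquad
\frac1{N(W)}\sum_{m,n}\bigl(L\,\mc{l-\hf}nm\bigr)(Z)\,\mi{l-\hf}mn(W).
$$
Insert the matrices from Lemma \ref{matrix-lem}. Replacing $m$ by $m+\hf$ in
the first column and by $m-\hf$ in the second gives the sum on the left.
Replacing instead $n$ by $n+\hf$ in the first row and by $n-\hf$ in the second
gives the sum on the right. The case $\alpha=3$ is the case $\alpha=1$ for
$l-1$, multiplied by $N(ZW^{-1})$.
\end{proof}

\begin{thm}  \label{kernel-thm}
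If $ZW^{-1}$ has spectral radius less than $1$, in particular if
$ZW^{-1}\in\BB D^+$, then
$$
\frac{Z-W}{N(Z-W)}=-\sum_{l,\alpha}\frac1{c^{(\alpha)}_l}
\sum_{m,n}f^{(\alpha)}_{l,m,n}(Z)\cdot\tilde g^{(\alpha)}_{l,m,n}(W).
$$
If $Z^{-1}W$ has spectral radius less than $1$, in particular if
$Z^{-1}W\in\BB D^+$, then
$$
\frac{Z-W}{N(Z-W)}=\sum_{l,\alpha}\frac1{c^{(\alpha)}_l}
\sum_{m,n}\tilde f^{(\alpha)}_{l,m,n}(Z)\cdot g^{(\alpha)}_{l,m,n}(W).
$$
The series over $l$ and $\alpha$ converge absolutely and uniformly on compact
subsets of these regions.
\end{thm}

\begin{proof}
We have $\sigma(Z-W)=-\sigma(1-ZW^{-1})\sigma(W)=\sigma(1-WZ^{-1})\sigma(Z)$,
each equality holding where its inverses exist, and $WZ^{-1}$ is conjugate to
$Z^{-1}W$. Apply \eqref{geometric} and Lemma \ref{sum-lem}.
\end{proof}

\section{$K$-Types of Quasi Anti Regular Functions}  \label{Ktypes}

In this section we decompose $\cU^+$ under $K$, essentially as in \cite{FL},
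and show that the $P^{(\alpha)}_l$ are the reproducing kernels of the
components. Let $\cU^{(\alpha)}_l$ be the span of the $f^{(\alpha)}_{l,m,n}$
with $l$ and $\alpha$ fixed. The chain and product rules give
\begin{align}
\partial[af(a^{-1}Zd)]&=d\,(\partial f)(a^{-1}Zd),  \label{Dirac}\\
\square(N^jf)&=4jN^{j-1}(\deg+j+1)f+N^j\square f.  \label{Laplace}
\end{align}

\begin{prop}  \label{K-prop}
For $l\ge0$ we have $\cU(2l)=\bigoplus_\alpha\cU^{(\alpha)}_l$; in particular,
$\cU^+$ consists of polynomials. The $f^{(\alpha)}_{l,m,n}$ form a basis of
$\cU^{(\alpha)}_l$, and, as representations of $K$,
$$
\cU^{(1)}_l\simeq V_{l+\hf}\boxtimes V_l,\qquad
\cU^{(2)}_l\simeq V_{l-\hf}\boxtimes V_l,\qquad
\cU^{(3)}_l\simeq V_{l-\hf}\boxtimes V_{l-1}.
$$
\end{prop}

\begin{proof}
The vectors $(1,-1)$ and $(l-n+\hf,l+n+\hf)$ are linearly independent, so the
$f^{(1)}_{l,m,n}$ and $f^{(2)}_{l,m,n}$ together form a basis of
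$$
\cH_l\otimes\BB S\simeq
(V_{l+\hf}\boxtimes V_l)\oplus(V_{l-\hf}\boxtimes V_l).
$$
By Lemma \ref{matrix-lem}, $\cU^{(1)}_l$ and $\cU^{(2)}_l$ are spanned by the
columns of the matrices in $\partial^+\cH_{l+\hf}$ and $L\cH_{l-\hf}$
respectively. They are $K$-invariant by \eqref{chain}, and their dimensions
identify them with the two summands. The kernel of $\partial$ on
$\cH_l\otimes\BB S$ is $K$-invariant by \eqref{Dirac}, contains $\cU^{(1)}_l$
because $4\partial\partial^+=\square$, and does not contain $(z_{11}^{2l},0)^T$
if $l>0$. Hence it equals $\cU^{(1)}_l$.

Every $f\in\cU(2l)$ satisfies $\square^2f=0$. If $\phi$ is harmonic of degree
$k\ge0$, then
$$
\square^2(N^j\phi)=16j(j-1)(k+j)(k+j+1)N^{j-2}\phi
$$
by \eqref{Laplace}. When $k+2j\ge0$, the coefficient vanishes only for $j=0,1$.
Thus $f=p+Nq$ with $p\in\cH_l\otimes\BB S$ and $q\in\cH_{l-1}\otimes\BB S$
($q=0$ if $l<1$). Since $\square(p+Nq)=8lq$, such a sum is QLAR exactly when
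$\partial q=0$, that is, when $q\in\cU^{(1)}_{l-1}$.
\end{proof}

Choose an $L^2(S^3,dS/2\pi^2)$-orthonormal basis in each $\cU^{(\alpha)}_l$.
Together these form a basis $\{e_i\}$ of $\cU^+$. Put $c_i=c^{(\alpha)}_l$ if
$e_i\in\cU^{(\alpha)}_l$.

\begin{lem}  \label{Herm-lem}
We have $P^{(\alpha)}_l(ZW^*)=\sum_{e_i\in\cU^{(\alpha)}_l}e_i(Z)e_i(W)^*$.
Hence, for $ZW^*$ near $0$,
\begin{equation}  \label{Herm}
\sigma(1-ZW^*)=\sum_i\frac{e_i(Z)\,e_i(W)^*}{c_i},
\end{equation}
where the terms are grouped by degree.
\end{lem}

\begin{proof}
We claim that $P^{(1)}_l+P^{(2)}_l=(2l+1)\chi_l$. By \eqref{chain},
$P^{(\alpha)}_l(aXa^{-1})=aP^{(\alpha)}_l(X)a^{-1}$, so it is enough to compare
the upper left entries at $X=\diag(x,y)$. There we find
$$
\partial_y\chi_{l+\hf}+x\,\partial_x\bigl(x\chi_{l-\hf}\bigr)
=\sum_{j=0}^{2l}\bigl((2l+1-j)+j\bigr)x^jy^{2l-j}=(2l+1)\chi_l.
$$
Thus $P^{(1)}_l(ZW^*)+P^{(2)}_l(ZW^*)$ is the reproducing kernel of
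$\cH_l\otimes\BB S$. This kernel is also the sum of the kernels of
$\cU^{(1)}_l$ and $\cU^{(2)}_l$, which are inequivalent and hence orthogonal.
By Lemma \ref{sum-lem}, the columns of $P^{(\alpha)}_l(ZW^*)$, as functions of
$Z$, lie in $\cU^{(\alpha)}_l$, so the two decompositions agree. The case
$\alpha=3$ follows from $P^{(3)}_l=NP^{(1)}_{l-1}$, since $N=1$ on $S^3$.
Now \eqref{Herm} is a restatement of \eqref{geometric}.
\end{proof}

\section{Conformal Invariance and Pseudounitary Structures}  \label{conformal}

In this section everything is derived from one formula. Let $\pi'_l(h)$ act on
the variable $Z$ in \eqref{Herm}. As $\sigma$ is multiplicative, we obtain
\begin{equation}  \label{master}
\sum_i\frac{(\pi'_l(h)e_i)(Z)\,e_i(W)^*}{c_i}
=\sigma\bigl(a+bW^*-Z(c+dW^*)\bigr)=:\Phi_h(Z,W).
\end{equation}
This holds for $W$ near $0$ and $Z$ near any point at which $a-Zc$ is
invertible.

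\subsection{Conformal Invariance}

To pass from left to right, we use the involution $(\tau F)(Z)=F(Z^T)^T$.
It commutes with $\square$, and
$\tau(\partial f)=(\tau f)\overleftarrow\partial$, so it interchanges QLAR and
QRAR functions. Transposing the definition of $\pi'_r$ gives
\begin{equation}  \label{transpose}
\pi'_r(h)=\tau\,\pi'_l(\theta h)\,\tau,\qquad
\theta h=\sm01{-1}0\,(h^{-1})^T\sm01{-1}0^{-1}.
\end{equation}

\begin{thm}  \label{action-thm}
For every $h\in GL(2,\HC)$, the operator $\pi'_l(h)$ takes QLAR functions to
QLAR functions, and $\pi'_r(h)$ takes QRAR functions to QRAR functions.
\end{thm}

\begin{proof}
By \eqref{Laplace}, $\square\sigma=-4Z/N^2=4\partial^+N^{-1}$ and
$\square N^{-1}=0$, so $\nabla\square\sigma=0$. Therefore $\nabla\square$
annihilates $\sigma(A-ZB)=-\sigma(Z-AB^{-1})\sigma(B)$ for invertible $B$.
By continuity, it annihilates $\sigma(A-ZB)$, where defined, for every $B$.
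Apply $\nabla\square$ in the variable $Z$ to \eqref{master}, separate the
degrees in $W$ and use the linear independence of the $e_i$. This shows that
each $\pi'_l(h)e_i$ is QLAR.

Near any point of its domain, a QLAR function is the uniformly convergent sum
of its homogeneous Taylor components, and these are translates of elements of
$\cU^+$. Since translations belong to $GL(2,\HC)$, the first assertion follows.
The second one follows from \eqref{transpose}.
\end{proof}

In particular, the inversion
$$
\iota=\pi'_l\sm0110:\ f(Z)\mapsto-\sigma(Z)f(Z^{-1})
$$
is a bijection $\cU(k)\to\cU(-k-1)$. Thus
\begin{equation}  \label{four}
\cU^-=\iota\,\cU^+,\qquad \cU'^+=\tau\,\cU^+,\qquad \cU'^-=\tau\iota\,\cU^+.
\end{equation}
The maps $\iota$ and $\tau$ preserve the inner product of $L^2(S^3)$. They
twist the group action by conjugation with $\sm0110$ and by $\theta$
respectively. Each of these automorphisms preserves $SL(2,\HC)$ and $U(2,2)$
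and interchanges the two factors of $K$.

\begin{cor}  \label{basis-cor}
For fixed $l$ and $\alpha$, the functions $\tilde f^{(\alpha)}_{l,m,n}$,
$g^{(\alpha)}_{l,m,n}$ and $\tilde g^{(\alpha)}_{l,m,n}$ are bases of the
irreducible $K$-components $\iota\,\cU^{(\alpha)}_l$, $\tau\,\cU^{(\alpha)}_l$
and $\tau\iota\,\cU^{(\alpha)}_l$ respectively.
\end{cor}

\begin{proof}
Let $E(Z,W)=P^{(\alpha)}_l(ZW^{-1})\sigma(W)=\sigma(W)P^{(\alpha)}_l(W^{-1}Z)$.
By Lemma \ref{Herm-lem}, its columns span $\cU^{(\alpha)}_l$ as functions of
$Z$ and $\iota\,\cU^{(\alpha)}_l$ as functions of $W$. Since $\tau$ fixes the
characters, it fixes $P^{(\alpha)}_l$, and so $E(Z^T,W^T)^T=E(Z,W)$. Hence the
rows of $E$ span $\tau\,\cU^{(\alpha)}_l$ and $\tau\iota\,\cU^{(\alpha)}_l$.
By Lemma \ref{sum-lem}, each of these spaces lies in the span of the
corresponding family, and that family has $\dim\cU^{(\alpha)}_l$ members.
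\end{proof}

\subsection{Pseudounitary Structures and Irreducibility}

On each of $\cU^\pm$, $\cU'^\pm$ we define a Hermitian form by making distinct
$K$-components orthogonal and taking, on the component labeled by $l$ and
$\alpha$, the $L^2(S^3)$ inner product multiplied by $c^{(\alpha)}_l$.
For example,
$$
(f_1,f_2)=\frac{c^{(\alpha)}_l}{2\pi^2}\int_{S^3}f_2(X)^*f_1(X)\,dS,
\qquad f_1,f_2\in\cU^{(\alpha)}_l.
$$
This is the form of \cite{FL}. It is non-degenerate and indefinite.

\begin{thm}  \label{main-thm}
Each of $(\pi'_l,\cU^\pm)$, $(\pi'_r,\cU'^\pm)$ is a representation of
$\g{gl}(2,\HC)$ that is irreducible under $\g{sl}(2,\HC)$. The above form is
$\g u(2,2)$-invariant, and every invariant Hermitian form is a real multiple of
it. In particular, none of these representations has a $\g u(2,2)$-invariant
unitary structure.
\end{thm}

\begin{proof}
By \eqref{four} and the remarks after it, it suffices to treat $\cU^+$.
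The Lie algebra acts by differential operators with polynomial coefficients,
so it preserves $\cU^+$ by Theorem \ref{action-thm} and Proposition
\ref{K-prop}.

For $h\in U(2,2)$ we have
$$
\Phi_h(W,Z)^*=\sigma\bigl(a^*-c^*W^*-Z(-b^*+d^*W^*)\bigr)=\Phi_{h^{-1}}(Z,W).
$$
Take $h=\exp(tY)$ with $Y\in\g u(2,2)$, write $\pi'_l(Y)e_j=\sum_iy_{ij}e_i$,
and differentiate at $t=0$. By \eqref{master}, comparing the coefficients of
$e_i(Z)e_j(W)^*$ gives $\overline{y_{ji}}/c_i=-y_{ij}/c_j$. (Each bidegree
contains finitely many of these products, and they are linearly independent.)
Since $(e_i,e_j)=c_i\delta_{ij}$, this says that
$$
(\pi'_l(Y)e_j,e_i)+(e_j,\pi'_l(Y)e_i)=0.
$$
So the form is invariant.

Let $M\ne0$ be an $\g{sl}(2,\HC)$-submodule. It is stable under all
$\partial_{ij}$, which generate the translations, so it contains a non-zero
constant. Being stable under the Lie algebra of $K$, it contains all of
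$\cU(0)=\BB S$. The orthogonal complement $M^\perp$ is also a submodule.
It cannot contain $\BB S$, on which the form is definite, so $M^\perp=0$.
The element $H=\sm100{-1}$ acts on $\cU(k)$ by $-2k-1$, hence $M$ is graded.
The form is non-degenerate on each of the finite-dimensional spaces $\cU(k)$,
and we conclude that $M=\cU^+$.

Finally, any invariant Hermitian form makes the $\cU(k)$ mutually orthogonal,
because $iH\in\g u(2,2)$. By Schur's lemma it agrees on $\BB S$ with a real
multiple of our form. The radical of the difference is then a submodule
containing $\BB S$, so the difference is zero.
\end{proof}

\section{Restriction to the Poincar\'e Group}  \label{Poincare}

In this section we identify the three components of the restriction.
For an open set $\Omega\subset\HC$, let $\cU^+(\Omega)$, $\cH(\Omega)$,
$\cV^+(\Omega)$ and $\cV^+_a(\Omega)$ denote the spaces of holomorphic
$\BB S$-valued functions on $\Omega$ annihilated by $\nabla\square$, $\square$,
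$\nabla^+$ and $\nabla$ respectively, with the topology of uniform convergence
on compact sets. We use the classical conformal invariance of the last three
equations \cite{Su,FL1}: their solutions are preserved, respectively, by the
actions
\begin{gather}
\pi^0(h)f=(a-Zc)^{-1}\,\pi'_l(h)f,  \label{pi0}\\
(\pi_l(h)f)(Z)=\frac{(c'Z+d')^{-1}}{N(c'Z+d')}\,
f\bigl((a'Z+b')(c'Z+d')^{-1}\bigr),  \notag\\
\pi_{la}(h)f=N(a-Zc)^{-1}\,\pi'_l(h)f.  \label{pila}
\end{gather}

The Poincar\'e group acts on the tube $\BB T^+=\{Z;\:Z+Z^*<0\}$ as
$$
P'_{\BB R}=\bigl\{\sm ab0d;\: N(a)=1,\ ad^*=1,\ ab^*+ba^*=0\bigr\},
$$
and on $\BB D^+$ as $P_{\BB R}=\gamma^{-1}P'_{\BB R}\gamma$, where
$\gamma=\sm i1i{-1}$. For $h=\gamma^{-1}$ we have $a-Zc=-(Z+i)/2$, and the
substitution in the above actions is the Cayley transform
$Z\mapsto(Z+i)^{-1}(Z-i)$, which maps $\BB D^+$ biholomorphically onto
$\BB T^+$. Put
$$
\cU^+_1(\BB D^+)=N(Z+i)\cdot\cV^+_a(\BB D^+),\qquad
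\cU^+_2(\BB D^+)=(Z+i)\cdot\cH(\BB D^+).
$$

The right inverses in the next lemma are those of \cite{FL}, built from the
operator $(\deg+2)^{-1}$ of \cite{FL2}. The only change is that we center them
at a point inside the domain.

\begin{lem}  \label{onto-lem}
If $\Omega$ is convex, the maps $\partial:\cH(\Omega)\to\cV^+(\Omega)$ and
$\square:\cU^+(\Omega)\to\cV^+_a(\Omega)$ have continuous linear right inverses.
\end{lem}

\begin{proof}
All operators involved commute with translations, so assume $0\in\Omega$.
The operator $(If)(Z)=\int_0^1tf(tZ)\,dt$ is continuous, preserves
$\cV^+(\Omega)$ and $\cV^+_a(\Omega)$, and satisfies $(\deg+2)I=1$.
By \eqref{Euler}, $\partial(Zf)=(\deg+2)f-Z^+\partial^+f$ for every $f$.
Therefore $\partial(Z\cdot If)=f$ for $f\in\cV^+(\Omega)$. By \eqref{Laplace},
$\frac14\square(N\cdot If)=f$ for $f\in\cV^+_a(\Omega)$. These equations also
show that $Z\cdot If\in\cH(\Omega)$ and $N\cdot If\in\cU^+(\Omega)$ in the
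respective cases.
\end{proof}

\begin{thm}  \label{Poincare-thm}
The spaces $\cU^+_1(\BB D^+)\subset\cU^+_2(\BB D^+)$ are closed subspaces of
$\cU^+(\BB D^+)$ invariant under $\pi'_l(P_{\BB R})$, and there are topological
isomorphisms of representations of $P_{\BB R}$
$$
\cU^+_1(\BB D^+)\simeq\frac{\cU^+(\BB D^+)}{\cU^+_2(\BB D^+)}
\simeq\bigl(\pi_{la},\cV^+_a(\BB D^+)\bigr),\qquad
\frac{\cU^+_2(\BB D^+)}{\cU^+_1(\BB D^+)}
\simeq\bigl(\pi_l,\cV^+(\BB D^+)\bigr).
$$
\end{thm}

\begin{proof}
By Theorem \ref{action-thm}, \eqref{pi0} and \eqref{pila}, the isomorphism
$\pi'_l(\gamma^{-1})$ carries the chain of closed subspaces
$$
\cV^+_a(\BB T^+)\subset\cH(\BB T^+)\subset\cU^+(\BB T^+)
$$
onto the chain in the statement. So we may work on $\BB T^+$ with $P'_{\BB R}$.
On this group, both $\pi'_l$ and $\pi_{la}$ are given by
$f\mapsto af(a^{-1}(Zd-b))$, while $\pi_l$ is given by
$f\mapsto d\,f(a^{-1}(Zd-b))$. Hence $\partial$ intertwines $\pi'_l$ with
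$\pi_l$, by \eqref{Dirac}, and $\square$ intertwines $\pi'_l$ with $\pi_{la}$,
because $N(a)=N(d)=1$. The kernels of $\partial$ and $\square$ are the first
two spaces of the chain. Since $\BB T^+$ is convex, Lemma \ref{onto-lem}
identifies the quotients.
\end{proof}

\begin{rem}  \label{irred-rem}
The polynomials in $\cV^+(\BB D^+)$ and $\cV^+_a(\BB D^+)$ carry
$\g u(2,2)$-invariant inner products, and their Hilbert space completions are
the ladder representations of helicity $\pm\hf$. Mack and Todorov \cite{MT}
proved that the ladder representations stay irreducible when restricted to the
Poincar\'e group. In this sense the three components in Theorem
\ref{Poincare-thm} are irreducible.

In \cite{FL} irreducibility is deduced from \cite{MT} as well, but it is stated
for the full spaces of holomorphic functions. In that form it fails.
The constants form a closed two-dimensional $P'_{\BB R}$-invariant subspace of
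both $\cV^+(\BB T^+)$ and $\cV^+_a(\BB T^+)$. For instance, the columns of
$\sigma(Z+i)$ span a $P_{\BB R}$-invariant subspace of $\cU^+_1(\BB D^+)$.
\end{rem}

\end{document}
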